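\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}
\title{How sharp is a sharp threshold?\\ The optimal window exponent for random generalized satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Friedgut's proof that random $k$-SAT has a sharp threshold \cite{friedgut}
raised two questions: which other problems have one, and how sharp is it?
For Boolean constraints the first has a complete answer. Theorem~1 of
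Istrate \cite{istrate} states that, in Molloy's model \cite{molloy}, a problem not
solved by a constant assignment has a sharp threshold exactly when no
constraint implies a unit clause or a relation $x\neq y$. (See \cite{istrate2}
for the corrected version with equiprobable constraints, and Creignou and
Daud\'e \cite{cd1,cd2}.) The conclusion is that the {\em scaling window}, the
number of constraints over which the probability of satisfiability falls from
nearly 1 to nearly 0, is $o(n)$.

Much more is known for particular problems. The window of 2-SAT is
$\Theta(n^{2/3})$ \cite{bbckw}, and that of $k$-SAT is $\Omega(n^{1/2})$
\cite{wilson}. For $k\geq 3$, Carenini proved the upper bounds $O(n/\log n)$
\cite{carenini1} and $O(n^{1/2+1/k})$ \cite{carenini2}, and OpenAI
\cite{openai} obtained $O(n^{1/2})$. Zakharov \cite{zakharov} gave polynomial
savings for NAE-$k$-SAT and hypergraph 2-coloring. In all these problems with
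$k\geq 3$, setting one variable of a constraint forces no other. In general it
starts a cascade of implications, and the cascade may be critical at the
threshold.

One might expect 2-SAT to be the worst case. The following heuristic suggests
otherwise. Mix equalities $x=y$ with a few clauses of length $k$. At relative
distance $\xi$ above the critical point of the graph of equalities, about
$2\xi n$ variables must be equal. They contain of the order of $n\xi^{k}$
clauses. {\em So satisfiability should be lost gradually, as $\xi$ ranges over
multiples of $n^{-1/k}$.}

{\bf This paper has two aims:
\begin{enumerate}
\item to replace $o(n)$ by an explicit power of $n$ in every sharp case of the
classification, with no further hypothesis, and
\item to find, for each arity, the best possible power.
\end{enumerate}}

Our results are as follows.
\begin{enumerate}
\item Every sharp problem of arity $k\geq 3$ has window at most
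$n^{1-1/k+o(1)}$ (Theorem~\ref{upper}). In fact $k$ can be replaced by a
parameter $r\leq k$ read off the shortest monotone implicates. In particular no
sharp problem of arity 3 has a larger exponent than 2-SAT.
\item The exponent $1-1/k$ is attained for every $k\geq 3$. For $k\geq 4$ we
make the heuristic above rigorous and find the limiting probability of
satisfiability in the window (Theorem~\ref{lower}).
\end{enumerate}

From \cite{carenini2,openai} we borrow the plan of bounding the variance of a
lifetime, by deleting variables and comparing the shortened constraints with
fresh ones. That comparison goes back to \cite{friedgut}. We analyze unit
propagation by deferred decisions, as in \cite{chao,chvatal-reed}. The role of
its branching rate is familiar from work on resolution complexity \cite{chan}.
The new work lies in handling arbitrary relations, and in getting the right
dependence on the distance to criticality.

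\section{Preliminaries}

\begin{definition}\label{model}
Let $\PP$ be a distribution on nonempty relations $R\subseteq\{0,1\}^{k}$, with
support $\CC$. The formula $SAT_{n,m}(\PP)$ has $m$ independent constraints.
Each applies a relation drawn from $\PP$ to a uniform ordered $k$-tuple of
distinct variables out of $n$. The {\em window is at most $W(n)$} if, for some
$m(n)$, the formula is w.h.p.\ satisfiable with $m-W$ constraints and w.h.p.\
unsatisfiable with $m+W$.
\end{definition}

\begin{definition}
$\PP$ is {\em regular} if no $R\in\CC$ implies $x_i=a$ or $x_i\neq x_{i'}$, and
each of the two constant assignments violates some $R\in\CC$. For
$a\in\{0,1\}$, let $r_a$ be the least size of a set of positions that some
$R\in\CC$ forbids to be all equal to $a$. Put $r=\max\{3,r_0,r_1\}$.
\end{definition}

The regular distributions form the sharp case of \cite[Theorem 1]{istrate}.
We take $\PP$ regular and assume, by symmetry, that $2\leq r_0\leq r_1\leq k$.

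A relation has an {\em arc} $(i,a)\to(i',b)$, where $i\neq i'$, if $x_i=a$ forces
$x_{i'}=b$. Let $M_{ab}$ be the expected number of arcs from value $a$ to value
$b$ in a relation drawn from $\PP$. By contraposition $M_{00}=M_{11}$. Also
$M_{a,1-a}>0$ iff $r_a=2$. Let $\rho=M_{11}+\sqrt{M_{01}M_{10}}$ be the spectral
radius of $M$, and put
\[
\eps_t=1-\rho t/n .
\]

We write $f\lesssim g$ for $f=O(g)$. Constants may depend on $\PP$ and on other
fixed parameters. An event holds {\em w.o.p.} if it fails with probability
$O(n^{-A})$ for every $A$. Such failures contribute negligibly to all the
expectations below, and we omit them.

A {\em slot} is a position in a constraint. A {\em random copy} of a relation
has independent uniform variables in its slots, repetitions being allowed. On a
set $V$ of $(1+o(1))n$ variables, let each constraint $R(x)$, $x\in V^{k}$,
arrive at Poisson rate $\PP(R)/n^{k}$. We call these constraints {\em ordinary}.
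Those present at time $t$ form $F_t(V)$. Let $F_t=F_t([n])$, and let $T$ be the
first time at which $F_t$ is unsatisfiable.

Every assignment violates a constant fraction of the ordinary constraints, so
$T=O(n)$ w.o.p. With probability bounded away from zero, none of the first $O(n)$
constraints repeats a variable, and on that event we recover
Definition~\ref{model}. Up to time $O(n)$, the number of arrivals stays w.o.p.\
within $\sqrt n\log n$ of the time. Hence it suffices to show that $T$ lies
w.h.p.\ in an interval of the claimed length.

A constraint or formula {\em kills} $S\subseteq\{0,1\}^{V}$ if $S\neq\emptyset$
and no member of $S$ satisfies it. Let $q_R(S)$ be the probability that a random
copy of $R$ kills $S$. A solution set $S_u$ evolving in time is killed at most
once. So if random copies of $R$ arrive at rate $\nu$, then for any initial set
\begin{equation}\label{hazard}
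\E\int q_R(S_u)\,du\leq 1/\nu .
\end{equation}

An {\em $a$-pin} is a unit constraint $v=a$, written $(v,a)$. A relation of arity
at most $k$ is {\em soft} if it is nonempty and implies no pin. Every nonempty
relation splits into pins and a soft relation on the remaining positions. The
latter is dropped if no position remains.

\section{Scaling windows of random generalized satisfiability problems}

\begin{theorem}\label{upper}
Let $\PP$ be regular and let $\delta>0$.
\begin{enumerate}
\item The window of $SAT(\PP)$ is at most $n^{1-1/r+\delta}$.
\item If $SAT_{n,cn}(\PP)$ is w.h.p.\ unsatisfiable for some constant $c$ with
$\rho c<1$, the window is at most $n^{1/2+\delta}$.
\end{enumerate}
\end{theorem}

Fix a small $\delta>0$ and put $\lambda=n^{\delta}$. Since $\delta$ is arbitrary,
we may lose a fixed power of $\lambda$. The main step is the following.

\begin{proposition}\label{main}
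Fix $0<\eta<1/2$, and define $t_0$ by $\Pr[T\leq t_0]=\eta$. Suppose that
$\eps_*:=\eps_{t_0}\geq\lambda^{5}n^{-1/r}$. If $(r_0,r_1)=(2,3)$, suppose also
that $\eps_*\gtrsim 1$. Put
\[
N=(n\eps_*^{r}/\lambda)^{1/2},\qquad \Lambda=\lambda^{r+1}\eps_*^{1-r},\qquad
W=N\Lambda=\lambda^{r+1/2}n^{1/2}\eps_*^{1-r/2}.
\]
Then w.h.p.\ $T\leq t_1:=t_0+W$.
\end{proposition}

To prove it we add auxiliary constraints of all types during $[t_0,t_1]$. They
hardly change the expected lifetime (Section~\ref{cheap}), but they let us bound
its variance (Section~\ref{variance}). We first develop the tools.

\subsection{Weights}

Let $j=1$ if $r_0=2$ and $r_1\geq4$, and let $j=0$ otherwise. Thus $r\geq 3+j$.
At {\em scale} $\eps\in(0,1]$ put
\[
\beta_0=\eps,\qquad \beta_1=\eps^{1+j},\qquad D=n\eps\beta_0\beta_1,
\qquad\mbox{so that}\qquad \frac{1}{n\beta_{1-a}}=\frac{\eps\beta_a}{D}.
\]
We use only scales $\eps\geq\eps_*$, and a star refers to the scale $\eps_*$. The
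parameters of Proposition~\ref{main} satisfy
\begin{equation}\label{params}
N\geq\lambda^{r+4},\qquad W\leq\lambda^{-4}\eps_*n,\qquad D\geq D_*\geq\lambda N^{2}.
\end{equation}

The {\em weight} $\omega$ of an $a$-pin is $\beta_a$. A soft relation has weight
$\beta_0^{2}$ if it forbids some two positions to be both 1, and weight
$\beta_0\beta_1$ otherwise. The empty relation has weight 1. Weights add over the
parts of a relation and over the constraints of a formula. A partial assignment
with $s_a$ variables of value $a$ has {\em volume}
$\sigma=\eps(\beta_0s_0+\beta_1s_1)$. We need three facts.

\begin{description}
\item[(W1)] Substituting $a$ in one position multiplies the weight by
$O(1/\beta_{1-a})$. Indeed, a violated pin goes from weight $\beta_{1-a}$ to 1. A
soft relation stays nonempty, so it gets weight $O(\beta_0)$. If it does not
forbid two 1's and $a=1$, only 1-pins appear, and it gets weight $O(\beta_1)$.
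\item[(W2)] An ordinary constraint has weight $\beta_0\beta_1$. Substituting $a$
in one position leaves a soft part of weight at most $\eps\beta_a$. For $j=0$
this is trivial, and for $j=1$ it follows from $r_1\geq 4$.
\item[(W3)] Restrict a random copy of $R$ by a fixed partial assignment of volume
$\sigma\leq D$. The weight of the result, counted only if some slot is assigned,
has mean $O(\omega(R)\sigma/D)$. If $R$ is soft, the result is empty with
probability $O(\omega(R)\sigma^{2}/D^{2})$. This follows from (W1), since each slot
independently gets value $a$ with probability $O(\beta_{1-a}\sigma/D)$.
\end{description}

\subsection{A geometric lemma}

A {\em batch} consists of $\mathrm{Poisson}(\lambda/\beta_a)$ random $a$-pins for
each $a$. As a set, it contains the pins $p=(v,a)$ independently, with
probabilities $w(p)\asymp\lambda/(n\beta_a)$. For a set $U$ of pins put
$w(U)=\prod_{p\in U}w(p)$. A nonempty $S$ is {\em robust} if it survives $k$
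independent batches with probability greater than $1/2$, and {\em fragile}
otherwise.

Let $S$ be robust. A set $U$ of at most $k$ pins on distinct variables is
{\em weak} if the probability that some member of $S$ satisfies $U$ and $k-|U|$
independent batches is at most $(k-|U|)/4k$. If $U$ kills $S$, it is weak. The
empty set is not weak, and no variable has both of its pins weak. An
{\em obstacle} is a minimal weak set. Let $\mu(S)=\sum_\gamma w(\gamma)$, summed
over obstacles.

Given a sequence $\gamma_1,\gamma_2,\ldots$ of one, two or three obstacles, keep
the first pin that occurs on each variable. The resulting set $J$ is a
{\em witness}. A set $J$ of pins {\em fits} a soft relation $R$ if $|J|\geq2$ and
$\prod_{(v,a)\in J}\beta_a\leq\omega(R)$. In that case
\begin{equation}\label{fit}
n^{-|J|}\lesssim \omega(R)\lambda^{-2}w(J).
\end{equation}

\begin{lemma}\label{geometric}
Let $S$ be robust.
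\begin{enumerate}
\item For any set $U$ of $O(1)$ pins, $\sum_\gamma w(\gamma\setminus U)=O(1)$ and
$\sum_J w(J\setminus U)=O(1)$, the sums being over obstacles and witnesses.
Moreover $\sum_Jw(J)\lesssim\mu(S)$.
\item $\mu(S)\lesssim\Pr[k+1\mbox{ batches kill }S]$.
\item If a soft relation $R$, applied to distinct variables, kills $S$, then some
witness on those variables fits $R$.
\item $q_R(S)\lesssim\omega(R)\mu(S)/\lambda^{2}+1/n$ if $R$ is soft, and
$q_R(S)\lesssim\omega(R)\mu(S)/\lambda$ if $R$ is a pin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be a batch. Let $Y$ count the obstacles $\gamma\supseteq U$ with
$|\gamma\setminus U|=m$ and $\gamma\setminus U\subseteq X$. We show by induction
on $m\geq 1$ that $\E Y=O(1)$, uniformly in $U$. Group dependent pairs of
obstacles by their intersection $I$ outside $U$. The induction hypothesis for
$U\cup I$ gives $\mathrm{Var}\,Y\lesssim\E Y$. If $\E Y$ exceeded a large
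constant, we would have $\Pr[Y=0]\leq1/4k$. Spending one batch to complete an
obstacle, we see that $U$ would be weak. This is impossible for a proper subset
of an obstacle.

Summing over the possible sets $\gamma\cap U$ gives the first bound. For
witnesses, sum over $\gamma_3$, then $\gamma_2$, then $\gamma_1$. Each time add to
$U$ all pins on the variables of the earlier obstacles. This also gives the last
bound.

(2) The number of obstacles inside $X$ has mean $\mu(S)$ and, by (1), second
moment $O(\mu(S))$. So it is positive with probability $\gtrsim\mu(S)$. In that
case $X$ and $k$ more batches kill $S$ with probability at least $3/4$.

(3) Every assignment of the variables of $R$ that satisfies $R$ contains an
obstacle. Let $Q$ be the set of variables covered by the obstacles lying on the
variables of $R$. If $|Q|\leq1$, there is at most one such obstacle, a single pin,
and $R$ can avoid it. So $|Q|\geq 2$. Start with any of these obstacles. Add
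obstacles that cover new variables until at least $\min\{3,|Q|\}$ variables are
covered. The witness fits $R$, except possibly when $j=1$, $|Q|=2$, and $R$ does
not forbid two 1's. In that case $R$ allows both variables of $Q$ to be 1, so some
obstacle consists of 1-pins. We start with that one.

(4) Use (3), (\ref{fit}) and (1). Repeated variables have probability $O(1/n)$.
A pin that kills $S$ is itself an obstacle.
\end{proof}

\subsection{Unit propagation}

Fix $t\leq t_0$ and use the scale $\eps=\eps_t$. Let $V\subseteq[n]$ and
$\Phi=F_t(V)\wedge G$. Here $G$ consists of independent random copies of
prescribed pins and soft relations. Its weight is $O(g)$, where
$\lambda\leq g\leq D/\lambda$.

We propagate a list of random pins, the {\em sources}. A step takes an active
pin, activating the next source if there is none. It reveals the variable $v$ of
that pin, gives $v$ the required value, reveals all slots containing $v$, and
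substitutes. Each affected soft constraint splits into pins, which become active,
and a soft part, which we call {\em created}. Pins of $G$ are never activated. We
stop with a {\em conflict} if a constraint, an active pin or a waiting source is
violated.

Let $V'$ be the set of unassigned variables. Given the history, the untouched
ordinary constraints form a copy of $F_t(V')$, and all other slots are
independent and uniform in $V'$. Let $\sigma$ be the volume assigned, and $H$ the
total weight of the constraints ever created.

When $G$ is empty we need some more terms. The arcs of the constraints define a
digraph on pins. Let $\Out(p)$ be the set of pins reachable from $p$, including
$p$. Call $p$ {\em failed} if propagating $p$ alone ends in a conflict. If $p$ is
not failed, that propagation assigns all of $\Out(p)$, so $\Out(p)$ is consistent.
Two pins $p,p'$ that are not failed {\em clash} if the negation of $p'$ lies in
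$\Out(p)$. This relation is symmetric. A set of pins is {\em clean} if no two of
its members clash. Let $\Delta$ be the sum of $w(p)w(p')$ over clashing pairs.

\begin{lemma}\label{propagation}
Take a batch $X$ as the list of sources.
\begin{enumerate}
\item W.o.p.\ $\sigma+H=O(\lambda)$. A conflict has probability $O(\lambda g/D)$.
\item If $G$ is empty, then
$\Pr[\mbox{conflict, and $X$ is clean}]\lesssim\lambda\log^{2}n/D$.
\item If $G$ is empty, then $\E\Delta\lesssim\lambda^{2}/D$. Also, w.o.p., for
every $p$ that is not failed, $\Out(p)$ has volume $O(\log^{2}n)$, and the sum of
$w(p')$ over the pins $p'$ clashing with $p$ is $O(\lambda\log^{2}n/D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a vector $z$ with $z_a\asymp\beta_a$ and $(t/n)Mz\leq(1-\eps/2)z$. If
$M$ is diagonal or irreducible, take a positive eigenvector times $\kappa\eps$,
where $\kappa$ is a small constant. Otherwise $r_0=2<r_1$, and we take
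$z=(\kappa\eps,\kappa^{2}\eps^{2})$. In this case $j=1$ or $\eps\gtrsim1$.

Let $Z$ be the sum of the $z_a$ over the active pins, and $Z_0$ the sum over the
sources activated so far. Stop the process if $\sigma+H+Z$ exceeds a large
multiple of $\lambda$. Consider a step with value $a$. It removes at least $z_a$
from $Z$ and adds $\eps\beta_a$ to $\sigma$.

The number of untouched ordinary constraints containing $v$ exactly once is
Poisson with bounded mean. Each adds $O(z_a)$ to $Z$ and, by (W2), at most
$\eps\beta_a$ to $H$. Together they add at most $(1-\eps/2)z_a$ to $Z$ on average.
The other affected constraints are hit independently, and each adds $O(1)$ to
$Z+H$. By (W1) their mean total contribution is
\begin{equation}\label{secondary}
O\bigl(g/(n\beta_{1-a})\bigr)=O(\eps\beta_ag/D)=o(\eps\beta_a).
\end{equation}
Since $z_a=O(\kappa\eps)$, for a small constant $c>0$ the process
$\exp(Z+c(\sigma+H)-Z_0)$ is a supermartingale.

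The sources have weight $O(\lambda)$ w.o.p. So w.o.p.\ $\sigma+H+Z=O(\lambda)$
throughout, and the stopping rule is not used. Apply the same argument from the
activation of one source to the next. W.o.p.\ $Z$, and the growth of $\sigma+H$,
are $O(\log^{2}n)$ in every such run. The drift estimate also shows that the
descendants of any family of pins have expected volume at most a constant times
the expected weight of that family.

If the pins present have weight $y$, a step with value $a$ gives a conflict with
probability $O((1+y)\eps\beta_a/D)$. The term 1 covers constraints containing $v$
twice. Summing over steps, with $y=O(g)$, completes (1).

Now let $G$ be empty and $g=\lambda$. A single $a$-pin generates expected volume
$O(\beta_a)$. So it is failed with probability $O(\beta_a\log^{2}n/D)$, and $X$
contains a failed pin with probability $O(\lambda\log^{2}n/D)$. The same bound
covers conflicts with an active pin and conflicts due to a repeated variable.

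Call a pin {\em secondary} if it is, or descends from, a pin counted in
(\ref{secondary}). Secondary pins have expected volume $O(\lambda^{2}/D)$. So one
of them violates a waiting source with probability
$O(\lambda^{3}/D^{2})=O(\lambda/D)$. Every other assigned pin is reachable from
its source. If it violates a waiting source and no source is failed, two sources
clash. This proves (2).

Finally, if $\Out(p)$ has volume $y$, the sum of $w(p')$ over the pins clashing
with $p$ is $O(\lambda y/D)$. So (3) follows from the bounds for a single source.
\end{proof}

\subsection{How frozen variables kill a formula}

Let $q_{a,\ell}(S)$ be the probability that $\ell$ random $a$-pins kill $S$. Then
$f_a(S):=q_{1-a,1}(S)$ is the fraction of variables {\em frozen} to $a$ in $S$.
These quantities vanish on the empty set. They increase when $S$ is replaced by
a nonempty subset.

\begin{lemma}\label{product}
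Suppose $M_{ab}>0$, and let $S_u$ evolve under ordinary constraints from any
initial set. Then
\[
\E\int q_{1-a,d}(S_u)\,q_{b,\ell}(S_u)\,du\lesssim d\ell .
\]
\end{lemma}

\begin{proof}
First let $d=1$. Fix $R\in\CC$ with an arc $(i,a)\to(i',b)$. Mark the arriving
copies of $R$ whose slot $i$ holds a variable currently frozen to $a$. They arrive
at rate $\asymp f_a(S_u)$. Their slots $i'$ impose $b$-pins on independent uniform
variables $y_1,y_2,\ldots$, which we may draw in advance.

Let $S$ be the set just before the $s$-th marked arrival. With conditional
probability $q_{b,\ell}(S)$, the pins on $y_s,\ldots,y_{s+\ell-1}$ kill $S$. If
they do, this arrival is among the last $\ell$ marked ones. So the expected sum of
$q_{b,\ell}(S)$ over marked arrivals is at most $\ell$, as required.

For general $d$, write $q_{1-a,d}(S)=\sum_{s<d}\E f_a(S\wedge U_s)$, where $U_s$
consists of the first $s$ pins. Use the monotonicity of $q_{b,\ell}$, and apply
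the case $d=1$ to each process $S_u\wedge U_s$.
\end{proof}

The integrand is the probability that $S_u$ is killed by the {\em gadget}
$U\vee U'$. Here $U$ is a conjunction of $\ell$ random $b$-pins, and $U'$ a
conjunction of $d$ random $(1-a)$-pins. Thus a gadget shortens the expected
lifetime by $O(d\ell)$.

We next bound from below what a set of pins implies. Fix a set of
{\em excluded} variables, and start a queue with $\ell$ random $a$-pins. A step
removes a pin and reveals its variable $v$. If $v$ is excluded or already
processed, nothing more happens. Otherwise we {\em process} $v$: we reveal the
unseen constraints of $F_t(V)$ containing $v$, and the slots where they contain
it. For those containing it once, we enqueue the pins given by the arcs out of
that slot and value. If $r_1\geq3$ we follow only arcs that preserve the value.

Unseen constraints remain a Poisson process on the unprocessed variables.
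Unrevealed slots are independent, each uniform on the variables left unprocessed
just after its constraint was seen. Suppose that the excluded variables, the
processed variables and $\bigl||V|-n\bigr|$ total at most $yn$. Weigh the pins in
the queue by the Perron vector of $M$ if $r_1=2$, and equally otherwise. The size
of the queue then has increments that are bounded below and have bounded second
moment. Their mean is at least $-\eps_t-O(y)$ times the weight of the pin removed.

When $r_1\geq3$, fix a relation and $r_a$ positions as in the definition of $r_a$.
A newly seen copy of this relation is {\em special} if it contains $v$ in the
first of these positions and nowhere else. By the minimality of $r_a$, no arc
that we follow leads to the other $r_a-1$ positions. So these slots stay
{\em hidden}. While $y$ is small, each step finds a special constraint with
probability $\gtrsim 1$. Kolmogorov's inequality now gives:

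\begin{description}
\item[(G)] Let $r_1\geq3$, let $\eps_t,y=O(1/\ell)$, and let $\ell$ be
sufficiently large. With probability at least $0.9$, the first $\ell^{2}$ steps
process $\Omega(\ell^{2})$ variables that carry a special constraint. We then
call the exploration {\em successful}.
\end{description}

The next lemma handles the cases left out of Proposition~\ref{main}. It does not
use the hypotheses of that proposition.

\begin{lemma}\label{location}
Suppose $\rho>0$.
\begin{enumerate}
\item W.h.p.\ $T\leq n/\rho+O(\lambda n^{1-1/r})$.
\item If $(r_0,r_1)=(2,3)$, there is a constant $c<1/\rho$ such that
$\Pr[T\leq cn]\geq1/2$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\xi=\lambda n^{-1/r}$, $t=(1+\xi)n/\rho$ and
$\ell=\lceil\lambda/\xi\rceil$. Explore $F_t$ from $\ell$ random $a$-pins. For a
small constant $c>0$, the queue has drift $\gtrsim\xi$ during the first $c\xi n$
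steps. By an exponential supermartingale, it empties within these steps with
probability $e^{-\Omega(\xi\ell)}=o(1)$.

Suppose $r_1\geq3$. W.h.p.\ $\Omega(\xi n)$ processed variables carry special
constraints. Each of those in the first half has its hidden slots in the second
half with probability $\gtrsim\xi^{r-1}$. As $n\xi^{r}\to\infty$, the pins w.h.p.\
contradict $F_t$. Suppose instead $r_1=2$. Then $\Omega(\xi n)$ variables are
forced to one value. As $n\xi^{3}\to\infty$, w.h.p.\ this violates a constraint
arriving within a further time $\xi n$.

So w.h.p.\ $F_{t+\xi n}$ is unsatisfiable, or has
$q_{0,\ell},q_{1,\ell}\geq1/2$. By Lemma~\ref{product} its expected remaining
lifetime is then $O(\ell^{2})=o(\xi n)$.

(2) Take a small constant $\kappa$, and then a large constant $\ell$. Implied
constants below depend on neither. Let $t=(1-2/\ell)n/\rho$. Add to $F_t$ a
total of $m=\lfloor\kappa n/\ell^{3}\rfloor$ gadgets $U_i^{0}\vee U_i^{1}$, where
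$U_i^{a}$ consists of $\ell$ random $a$-pins. We show that the result is w.h.p.\
unsatisfiable.

Explore from each $U_i^{a}$ in turn, for at most $\ell^{2}$ steps. Altogether
at most $n/\ell$ variables are processed. By (G), w.h.p.\ at least $m/2$ gadgets
have both explorations successful. Keep only those. Let $A_i^{a}$ be the set of
$\Omega(\ell^{2})$ variables given by (G). These sets are disjoint. Given a
solution, let $I$ be the set of $i$ for which $A_i^{0}$ is all 0. For $i\notin I$,
the set $A_i^{1}$ is all 1.

Divide the gadgets into three consecutive equal groups, and go through half of
the first group. For each such $i$, reveal the two hidden slots of the special
constraints of $A_i^{1}$. Look for one that lands in $A_{i'}^{1}\times A_{i''}^{1}$,
with $i',i''$ unused members of the second and third groups. We find one with
probability $\gtrsim\ell^{2}(m\ell^{2}/n)^{2}\asymp\kappa^{2}$. W.h.p.\ this gives
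$\Omega(\kappa^{2}m)$ disjoint triples, each of which must meet $I$.

Now fix a set $I$ of size $\Omega(\kappa^{2}m)$. It cannot come from a solution if,
for some $i,i'\in I$, a special constraint of $A_i^{0}$ has its hidden slot in
$A_{i'}^{0}$. Take $i$ in the first half of $I$ and $i'$ in the second. The
probability that there is no such constraint is at most
\[
\exp\bigl(-\Omega((\kappa^{2}m\ell^{2})^{2}/n)\bigr)=\exp(-\Omega(\kappa^{5}\ell m)).
\]
For large $\ell$ this is $o(2^{-m})$, so w.h.p.\ there is no solution.

Here $M_{11}=\rho>0$, so Lemma~\ref{product} applies. Without the gadgets, the
expected satisfiable time in $[t,t+n/(\rho\ell)]$ is therefore
$O(m\ell^{2})+o(n)$. Hence $\Pr[T>(1-1/\ell)n/\rho]=O(\kappa)+o(1)$.
\end{proof}

We return to the setting of Proposition~\ref{main}. By (\ref{hazard}), a formula
with $f_a\geq1/x$ has expected remaining lifetime $O(x^{r_a})$. Near criticality
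it dies faster, and this gain is needed for the optimal exponent.

\begin{lemma}\label{fast}
Let $V\subseteq[n]$ with $n-|V|=o(\eps_*n)$. Let $G$ be any fixed formula on
$o(\eps_*n)$ variables, and let $S_u$ be the solution set of $F_u(V)\wedge G$ for
$t_0\leq u\leq t_1$.
\begin{enumerate}
\item For $x\geq1$, the expected time with $f_a(S_u)\geq1/x$ is $O(x^{r_a})$. If
$r_1\geq3$, it is $O(x^{r_a}/\ell)$ for every integer
$1\leq\ell\leq\min\{1/\eps_*,\,x,\,x^{(r_a-1)/2}\}$.
\item For $1\leq h\leq1/\eps_*$, the expected time during which $S_u$ is fragile at
scale $1/h$ is $O(\lambda^{r}h^{r-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $r_1\geq3$ and $\ell$ is large, so that $M_{aa}=\rho>0$.
Write $L$ for the satisfiable time in $[t_0,t_1]$. Let $\Phi^{+}$ be the same
system with $\ell^{2}$ extra variables.

First we show that removing a variable $v$ outside $G$, with its constraints,
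increases $\E L$ by $O(1)$. Keep each constraint at $v$ with probability $y$. The
derivative of $-\E L$ in $y$ is at most a constant times the mean loss caused by
one more random constraint at $v$. The degree of $v$ is Poisson with bounded mean,
so the thinned law has bounded density with respect to the unthinned one. Under
the latter the mean loss is $O(1)$, by (\ref{hazard}) and the symmetry among the
variables outside $G$. Now integrate over $y$.

Add to $\Phi^{+}$ a gadget $U\vee U'$, where $U$ has $\ell$ $a$-pins and $U'$ has
$\lceil x\rceil$ $(1-a)$-pins. Explore the constraints present at time $t_0$ from
$U$, for at most $\ell^{2}$ steps, excluding the variables of $G$. Since
$\ell^{3}\leq n$, (G) applies. Remove the processed variables, and enough others
outside $G$ to make $\ell^{2}$ in all. Given the exploration, what remains is a
copy $\Phi'$ of the system in the statement. By the preceding paragraph and
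Lemma~\ref{product},
\[
\E\bigl[L(\Phi')-L(\Phi^{+}\wedge(U\vee U'))\bigr]\lesssim\ell^{2}+\ell x\lesssim\ell x .
\]

Suppose that the exploration is successful and that $\Phi'$ has $f_a\geq1/x$ at time
$u$. With probability $\gtrsim\ell^{2}x^{1-r_a}$, some special constraint has all
its hidden slots frozen to $a$. This refutes $U$. Independently, with probability
$\gtrsim1$, $U'$ contains a variable frozen to $a$. So the left side is
$\gtrsim\ell^{2}x^{1-r_a}$ times the expected time in question.

(2) Put $d_a=\lceil2k\lambda/\beta_{1-a}\rceil$ at scale $1/h$. A sequence
containing $d_a$ random $(1-a)$-pins for each $a$ kills a fragile set with
probability at least $0.4$. Add these pins one at a time. The steps with
$f_a<1/(10d_a)$ contribute at most $0.2$ to that probability. Include the earlier
pins in $G$, and let $m_a(x)$ be the bound from (1). The expected fragile time is
then at most a constant times
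\[
\sum_a d_a\sum_{x=2^{i}\leq20d_a}m_a(x)/x .
\]
If $j=0$ or $a=1$, then $d_a\asymp\lambda h$ and $m_a(x)\lesssim\lambda x^{r-1}$.
If $j=1$ and $a=0$, then $d_a\asymp\lambda h^{2}$,
$m_a(x)\lesssim\lambda^{1/2}x^{3/2}$ and $r\geq4$. Both cases give
$O(\lambda^{r}h^{r-1})$.
\end{proof}

\subsection{Auxiliary constraints are cheap}\label{cheap}

During $[t_0,t_1]$, let random copies of each pin type and each soft relation $R$
arrive at rate $1/(\Lambda\omega_*(R))$. These are the {\em auxiliary}
constraints. Their total weight at scale $\eps_*$ is $O(N)$ w.o.p. Let $L$ and
$\widetilde L$ be the satisfiable time of $F_u$ in $[t_0,t_1]$, without and with
them.

Here and in the next subsection we iterate Lemma~\ref{propagation} a bounded
number of times. A system $(V,G)$ as in that lemma has {\em depth} $i$ if
$n-|V|\leq K_i\lambda/(\eps\beta_1)$ and $\omega(G)\leq K_ig$. The constants
$K_0<K_1<\cdots$ are large and increase fast enough for the following to hold. If
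we remove variables of volume $O(\lambda)$ and add weight $O(\lambda)$, depth $i$
becomes depth $i+1$. Such a system omits $o(\eps n)$ variables, and $G$ uses
$o(\eps n)$ variables.

\begin{lemma}\label{mean}
$\E L-\E\widetilde L=o(W)$.
\end{lemma}

\begin{proof}
Use the scale $\eps_*$, with $t=t_0$ and $g=N$. In this proof only ordinary
constraints arrive over time. The {\em mean cost} of adding something to $G$ is
the decrease it causes in the expected satisfiable time. Over systems of depth
$i$, let $A_i$ be the largest mean cost per unit weight of a random soft
constraint. Let $A_i'$ be the same for pins, and let $B_i$ be the largest mean
cost of a batch.

The mean cost of $R$ is $\E\int q_R(S_u)\,du$. At robust times use
Lemma~\ref{geometric}(4), noting that $\E\int\mu(S_u)\,du\lesssim B_{i+1}$ by
part (2). At fragile times, take the least $h\geq1$ of the form $2^{-s}/\eps_*$
for which $S_u$ is fragile at scale $1/h$. Either $h<2$, or $S_u$ is robust at
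scale $2/h$. In both cases $q_R(S_u)\lesssim h^{-e}+1/n$, where
$\omega_*(R)=\eps_*^{e}$ and $e\leq2+j\leq r-1$. By Lemma~\ref{fast}(2), these
times and the terms $1/n$ contribute at most a constant times
\[
\frac Wn+\sum_h\lambda^{r}h^{r-1-e}\lesssim\omega_*(R)\,\frac{\Lambda\log n}{\lambda}.
\]
Therefore
\begin{equation}\label{Arec}
A_i\lesssim\frac{\Lambda\log n}{\lambda}+\frac{B_{i+1}}{\lambda^{2}},\qquad
A_i'\lesssim\frac{\Lambda\log n}{\lambda}+\frac{B_{i+1}}{\lambda}.
\end{equation}

To bound $B_i$, propagate the batch at time $t_0$, and suppose there is no
conflict. Let $\Phi'$ consist of the constraints, present or future, that avoid
the assigned variables. It lives at least as long as the system without the batch.
Now add to $\Phi'$ the surviving created constraints, and the restrictions of the
future constraints that meet assigned variables. The result lives no longer than
the system with the batch. Given their types, the added constraints are
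independent random copies on $V'$.

The created constraints are soft and have weight $O(\lambda)$. By (W3) and
(\ref{params}), the restricted future constraints have mean weight
$O(\lambda W/\eps_*n)=O(1)$, and hence weight $O(\lambda)$ w.o.p. One of them is
empty with probability $O(\lambda^{2}/D_*)$. This event and conflicts together cost
$O(W\lambda N/D_*)=O(\Lambda)$. Adding the constraints one at a time, we get
\[
B_i\lesssim\lambda A_{i+1}+A'_{i+1}+\Lambda\lesssim\Lambda\log n+B_{i+2}/\lambda .
\]
Iterate $\lceil1/\delta\rceil$ times, starting from $B_i\leq W$. This gives
$B_1\lesssim\Lambda\log n$. By (\ref{Arec}),
$A_0,A_0'\lesssim\Lambda\log n/\lambda$. So the auxiliary constraints, even if all
were added at time $t_0$, have mean cost $O(N\Lambda\log n/\lambda)=o(W)$.
\end{proof}

\subsection{The variance}\label{variance}

Fix $t\leq t_0$. Use the scale $\eps=\eps_t$ and $g=\lambda$, and put
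$\theta_0=\lambda\Lambda\eps_*/\eps$. By (\ref{params}),
\begin{equation}\label{theta}
W\lambda^{2}/D\leq\theta_0\leq W/\lambda,\qquad t_1-t\lesssim\eps n .
\end{equation}
Let $\Phi$ be a fixed formula on $V$. Its {\em future} consists of the ordinary
constraints arriving after $t$ and the auxiliary constraints, both restricted to
those lying inside $V$. Let $S_u$ be the solution set at time $u\in[t_0,t_1]$.
Averaging over the future only, define
\[
\cost(\Psi)=\E\int_{t_0}^{t_1}\one\{\Psi\mbox{ kills }S_u\}\,du\ \leq\ W .
\]
This is the loss of expected lifetime caused by adding $\Psi$ to $\Phi$.

Let $R$ be a random copy of a pin or soft relation, $X$ a batch, and $C$ a random
ordinary constraint. We have $\omega_*\leq(\eps_*/\eps)\omega$ on pins and soft
relations. So (\ref{hazard}) gives, for {\em every} $\Phi$,
\begin{equation}\label{uniform}
\E\,\cost(R)\lesssim\Lambda\omega_*(R)\leq\theta_0\omega(R)/\lambda,\qquad
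\E\,\cost(X)\lesssim\theta_0,\qquad \E\,\cost(C)\lesssim1 .
\end{equation}
In particular the expected fragile time is $O(\theta_0)$. By
Lemma~\ref{geometric}(2), so is the expected integral of $\mu(S_u)$ over robust
times.

Let $c(J)$ be the expected time during which $S_u$ is robust and has $J$ as a
witness. By Lemma~\ref{geometric}(3), a soft constraint $R$ on distinct variables
satisfies
\begin{equation}\label{split}
\cost(R)\leq O(\theta_0)+\sum_J c(J),
\end{equation}
where $J$ ranges over the at most $3^{k}$ sets on its variables that fit $R$.

\begin{claim}\label{transfer}
There is a constant $K$ such that, for every $\Phi$ and $\theta\geq\theta_0$,
\[
\sum_Jw(J)\,(c(J)-K\theta)_+\lesssim\E\,(\cost(X)-\theta)_+ .
\]
The expectation may be restricted to an event ${\cal A}$ depending on $X$, if the
sum is restricted to sets $J$ with $\Pr[{\cal A}\mid J\subseteq X]\geq0.9$.
\end{claim}

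\begin{proof}
Define $c_X(J)$ like $c(J)$, but count only times at which $X$ contains at most
$K'$ witnesses of $S_u$. For a large constant $K'$, Lemma~\ref{geometric}(1) and
Markov's inequality give
$\E[c_X(J)\one_{\cal A}\mid J\subseteq X]\geq0.8\,c(J)$. If $X$ contains a witness,
it contains an obstacle. Then $X$ and $k$ more batches kill $S_u$ with probability
at least $3/4$. So by (\ref{uniform}),
$\sum_{J\subseteq X}c_X(J)\lesssim\cost(X)+\theta_0$. For $y\geq0$, Jensen's
inequality gives
\[
\sum_Jw(J)(0.8\,c(J)-y)_+\leq\E\,\one_{\cal A}\sum_{J\subseteq X}(c_X(J)-y)_+
\leq\E\,\one_{\cal A}\Bigl(\sum_{J\subseteq X}c_X(J)-y\Bigr)_+ .
\]
Take $y$ to be a large multiple of $\theta$.
\end{proof}

Now let $\Phi=F_t(V)\wedge G$ be random. Let $\psi_i(\theta)$ be the supremum of
$\E(\cost(R)-\theta)_+/\omega(R)$ over soft $R$ and systems of depth $i$.

\begin{claim}\label{contraction}
There is $\theta_1=\theta_0\log^{O(1)}n$ such that, for $\Phi=F_t$,
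\[
\E\bigl[(\cost(X)-\theta_1)_+\,;\ X\mbox{ clean}\bigr]\lesssim W\lambda\log^{2}n/D .
\]
\end{claim}

\begin{proof}
Propagate $X$ in a system of depth $i$, and suppose there is no conflict. We make
the same comparison as in Lemma~\ref{mean}, and begin with the restricted future
constraints.

The future ordinary constraints have mean total weight $O(D)$. By (W3) their
restrictions have mean weight $O(\lambda)$, and one is empty with probability
$O(\lambda^{2}/D)$. By (\ref{theta}) and (\ref{uniform}) they cost $O(\theta_0)$.
For auxiliary constraints use (W3) at scale $\eps_*$, where the assigned volume is
$O(\lambda\eps_*/\eps)$. Their restrictions, empty ones included, have mean weight
$O(N\lambda\eps_*/(\eps D_*))$. Each unit of weight costs $O(W)$, so the total is
again $O(\theta_0)$.

Hence $\cost(X)\leq\sum_s\zeta_s+O(\theta_0)$. Here $\zeta_1,\zeta_2,\ldots$ are the
costs of the surviving created constraints, added one at a time to the untouched
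part of $\Phi$ on $V'$. Let $\theta\geq\theta_0$. By (\ref{uniform}), the successive
conditional means of $\min\{\zeta_s,\theta\}/\theta\in[0,1]$ sum to $O(1)$. So the
sum of these variables has a bounded exponential moment, and is at most
$\frac12\log^{2}n$ w.o.p. Each $\zeta_s$ is a cost in a system of depth $i+1$.
Thus
\begin{equation}\label{batchtail}
\E\bigl[(\cost(X)-\theta\log^{2}n)_+\,;\ \mbox{no conflict}\bigr]
\lesssim\lambda\,\psi_{i+1}(\theta).
\end{equation}

Conflicts contribute $O(W\lambda^{2}/D)$. Combine this with (\ref{split}),
(\ref{fit}) and Claim~\ref{transfer}. Copies of $R$ with a repeated variable add
$O(W/n)=O(\omega(R)W/D)$. We obtain
\[
\psi_i(\theta\log^{3}n)\lesssim\psi_{i+1}(\theta)/\lambda+W/D .
\]
Iterate $\lceil3/\delta\rceil$ times, starting from the trivial bound
$\psi_i\lesssim n^{2}$. This gives $\psi_1(\theta_0\log^{O(1)}n)\lesssim W/D$. Now
use (\ref{batchtail}) once more, with Lemma~\ref{propagation}(2).
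\end{proof}

The next lemma is the only place where we use the absence of implicates $x\neq y$.

\begin{lemma}\label{second}
For $\Phi=F_t$ and a random ordinary constraint $C$,
\[
\E\,\cost(C)^{2}\lesssim\theta_1+\frac{W^{2}\log^{2}n}{\lambda n\eps}.
\]
\end{lemma}

\begin{proof}
Call $F_t$ {\em good} if $\Delta\leq0.01$ and the w.o.p.\ bounds of
Lemma~\ref{propagation}(3) hold. It is not good with probability
$O(\lambda^{2}/D)$. By (\ref{uniform}) and (\ref{theta}), that event contributes
$O(W\lambda^{2}/D)=O(\theta_0)$. We have
$\cost(C)^{2}\leq\theta\,\cost(C)+W(\cost(C)-\theta)_+$. So it suffices to show, for
$\theta$ a large multiple of $\theta_1$, that
\begin{equation}\label{target}
\E\bigl[(\cost(C)-\theta)_+\,;\ \mbox{good}\bigr]\lesssim\frac{W\log^{2}n}{\lambda n\eps}.
\end{equation}

Suppose exactly two slots of $C$ hold the same variable. Then $C$ is still
satisfiable, so it is implied by $k-1$ random pins. Hence repeated variables
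contribute $O(\theta_0/n+W/n^{2})$, which is within (\ref{target}). From now on
the variables of $C$ are distinct.

Call a witness $J$, built from $\gamma_1,\gamma_2,\ldots$, {\em tainted} if some
pin of $J\setminus\gamma_1$ clashes with a pin of $J$ or with a pin on a variable
of $\gamma_1$. Call variables $x,y$ {\em opposed} if $(x,a)$ clashes with $(y,a)$
for both values of $a$. We claim that if $C$ kills a robust $S_u$, then $C$
contains an opposed pair, or its fitting witness can be chosen clean or tainted.

To see this, return to the proof of Lemma~\ref{geometric}(3). A clashing pair kills
$S_u$, so each obstacle is clean or is a clashing pair. If some obstacle on $C$ is
clean, start with it. The witness is then clean or tainted. This includes the
special case of that proof, since 1-pins do not clash when $r_1\geq3$.

Suppose all obstacles on $C$ are clashing pairs. If $|Q|\geq3$, the witness is
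tainted. If $Q=\{x,y\}$, no two obstacles share a pin, for that pin would be
failed. So the projection of $C$ on $(x,y)$ lies in $\{00,11\}$ or in
$\{01,10\}$. By regularity it equals $\{00,11\}$, and $x,y$ are opposed. This
proves the claim. We bound the three contributions in turn.

{\em Clean witnesses.} If $F_t$ is good and $J$ is clean, the expected number of
clashes in $X\cup J$ is at most $0.01+o(1)$. So Claim~\ref{transfer} applies to the
event that $X$ is clean. By (\ref{fit}) and Claim~\ref{contraction}, the
contribution is at most a constant times
\[
\frac{\beta_0\beta_1}{\lambda^{2}}\cdot\frac{W\lambda\log^{2}n}{D}
=\frac{W\log^{2}n}{\lambda n\eps}.
\]

{\em Tainted witnesses.} Choose $\gamma_1$, and then the one or two new pins in the
clash. Sum over the rest of the witness by Lemma~\ref{geometric}(1). This shows
that the sum of $w(J)$ over tainted witnesses of $S_u$ is
$O(\mu(S_u)(\Delta+\lambda\log^{2}n/D))$. Integrate over time, and average first
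over the future and then over $F_t$. By (\ref{fit}) the contribution is at most a
constant times
\[
\frac{\beta_0\beta_1}{\lambda^{2}}\cdot\frac{\theta_0\lambda^{2}}{D}
=\frac{\theta_0}{n\eps}\leq\frac{W}{\lambda n\eps}.
\]

{\em Opposed pairs.} These require $r_1=2$, so $j=0$. If $x,y$ are opposed, then
$(x,1)$ and $(y,0)$ lie in one strongly connected component of the digraph. This
component is consistent. It has size at most
$\ell_0=O(\eps^{-2}\log^{2}n)=o(\eps n)$, and it contains a simple cycle that uses
both values.

Cut this cycle wherever two consecutive arcs do not share a slot. There is at least
one cut, since otherwise a single relation would imply $x_i\neq x_{i'}$. By
transitivity each piece can be replaced by one arc. We obtain a cycle of
$\ell\leq\ell_0$ arcs whose $2\ell$ slots are distinct.

To count such cycles, choose each arc either in a new constraint or in one of the
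fewer than $\ell$ constraints already used. The slots match with probability
$n^{-\ell}$. So the expected number of cycles is at most
\[
\sum_{\ell\leq\ell_0}\frac1\ell\,\mathrm{tr}\Bigl(\frac{t+O(\ell)}{n}M\Bigr)^{\ell}
=O(\log n).
\]
Each component contains at most $\ell_0^{2}$ pairs. So the probability that $F_t$ is
good and $C$ contains an opposed pair is
$O(\ell_0^{2}\log n/n^{2})=O(\log^{5}n/(n\eps D))$. Multiplied by $W$, this is within
(\ref{target}).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $\tau=\E[\widetilde L\mid F_{t_0}]$. For $t\leq t_0$, the martingale
$\E[\widetilde L\mid F_t]$ jumps by $-\cost(C)$ when $C$ arrives. We have
$\int_0^{t_0}dt/\eps_t\lesssim n\log n$. So Lemma~\ref{second} gives
\[
\mathrm{Var}\,\tau=\int_0^{t_0}\E\,\cost(C)^{2}\,dt
\lesssim\lambda n\eps_*\Lambda\log^{O(1)}n+\frac{W^{2}\log^{3}n}{\lambda}.
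\]
Since $W^{2}=\lambda^{r}n\eps_*\Lambda$, this is $o(W^{2})$. But $\tau=0$ with
probability at least $\eta$, so $\E\widetilde L=\E\tau=o(W)$. By Lemma~\ref{mean},
$W\Pr[T>t_1]\leq\E L=o(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Fix $\eta$ and define $t_0$ as in Proposition~\ref{main}. We have $\eps_*\gtrsim1$
if $\rho=0$, or if $(r_0,r_1)=(2,3)$, by Lemma~\ref{location}(2). The same holds
under the hypothesis of part 2, since w.h.p.\ only $O(\log n)$ constraints repeat a
variable. In these cases the proposition gives
$T\leq t_0+O(\lambda^{r+1}n^{1/2})$ w.h.p.

In the other cases, if $\eps_*\geq\lambda^{5}n^{-1/r}$, it gives
$T\leq t_0+\lambda^{r+1}n^{1-1/r}$ w.h.p. If $\eps_*<\lambda^{5}n^{-1/r}$, then
Lemma~\ref{location}(1) gives $T\leq t_0+O(\lambda^{5}n^{1-1/r})$ w.h.p.

So with probability at least $1-\eta-o(1)$, $T$ is within the stated distance of its
median. Both $\eta$ and $\delta$ were arbitrary.
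\end{proof}

\section{The exponent $1-1/k$ is attained}

For $k=3$, write 2-SAT with a dummy third position. This model is regular, and its
window is $\Theta(n^{2/3})$ \cite{bbckw}. For $k\geq4$, let $\PP_k$ give probability
$1-2\alpha$ to $x_1=x_2$, and probability $\alpha$ to each of
$x_1\vee\cdots\vee x_k$ and $\overline{x_1}\vee\cdots\vee\overline{x_k}$. It is
regular, with $r=k$ and $\rho=2(1-2\alpha)$.

\begin{theorem}\label{lower}
Let $k\geq4$ and let $\alpha>0$ be small enough. For every fixed $y>0$ and
$m=\lfloor(1+yn^{-1/k})n/\rho\rfloor$,
\[
\Pr[SAT_{n,m}(\PP_k)\mbox{ is unsatisfiable}]\longrightarrow
\bigl(1-e^{-\alpha(2y)^{k}/\rho}\bigr)^{2}.
\]
Thus $\Theta(n^{1-1/k})$ constraints separate any two fixed levels of this
probability in $(0,1)$.
\end{theorem}

\begin{proof}
The limit is continuous in $y$. So by monotonicity we may take a Poisson number of
constraints with mean $m$, each on distinct variables. Put $\xi=yn^{-1/k}$. The
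equalities form a random graph $G(n,p)$ with $np=1+\xi+O(1/n)$, and
$n\xi^{3}\to\infty$.

We use standard facts about this graph \cite[Chapter 5]{jlr}. W.h.p.\ its largest
component $C_0$ has $(2+o(1))\xi n$ vertices. Given the vertex set of $C_0$, the
rest is $G(n-|C_0|,p)$ conditioned on an event of probability $1-o(1)$. The latter
graph has mean degree $1-(1+o(1))\xi$. By comparison with a branching process, the
component $C$ of one of its vertices satisfies
\[
\Pr[|C|\geq s]\lesssim s^{-1/2},\qquad \E|C|\lesssim\xi^{-1},\qquad
\E|C|^{2}\lesssim\xi^{-3}.
\]

List the components $C_0,C_1,\ldots$ by decreasing size. Put $p_i=|C_i|/n$,
$x_i=p_0+\cdots+p_i$ and $w_i=\sqrt n\,p_ix_i$. Sums below are over $i\geq1$. We have
$\sum np_i^{2}=O_P(1/\xi)$. We claim that for an absolute constant $K$,
\begin{equation}\label{kernel}
\sum w_i^{2}\leq K\ \mbox{ w.h.p.},\qquad w_{\max}:=\max_{i\geq1}w_i=o_P(1).
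\end{equation}

Let $Z_s$ count the vertices outside $C_0$ in components of size at least $s$. Then
\[
\sum w_i^{2}\leq2p_0^{2}\sum np_i^{2}+4\sum_{s=1,2,4,\ldots}s(Z_s/n)^{3},
\]
where the term $s$ accounts for the components of size in $[s,2s)$. The first term
is $O_P(\xi)$. Classifying triples of vertices by the components they share gives
\[
\E\,s(Z_s/n)^{3}\lesssim s^{-1/2}+\frac{s^{1/2}}{\xi n}+\frac{s}{\xi^{3}n^{2}}.
\]
So the terms with $s_0\leq s\leq n$ have total mean $O(s_0^{-1/2})+o(1)$. For fixed
$s$, $Z_s/n$ converges in probability to the corresponding tail probability of a
critical Poisson tree, which is $O(s^{-1/2})$. Components of size below $s_0$ have
$w_i\leq s_0/\sqrt n$. Letting $s_0\to\infty$ proves (\ref{kernel}).

Now expose the clauses. For a clause not contained in $C_0$, let $i\geq i'$ be the
two largest indices, with multiplicity, of the components of its $k$ variables.
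Record a loop at $i$ if $i'\in\{0,i\}$, and an edge $\{i,i'\}$ otherwise. The
multiplicities are independent Poisson variables. Since $k\geq4$, an edge has mean
multiplicity at most
\[
c_k\alpha\,np_ip_{i'}x_{i'}^{k-2}\leq c_k\alpha\,w_iw_{i'},
\]
where $c_k$ depends only on $k$. The loop at $i$ has mean multiplicity
$l_i\lesssim np_ip_0^{k-1}+w_i^{2}$. Thus
\[
\sum l_i^{2}=O_P(n\xi^{2k-3})+O_P(w_{\max}^{2})=o_P(1),
\]
and $\sum l_iw_i=o_P(1)$ by Cauchy--Schwarz.

A connected multigraph with more edges than vertices contains a path together with
two further edges, one from each end to a vertex of the path. (This is the bicycle
argument of \cite{chvatal-reed}.) Given the graph of equalities, the expected
number of such configurations is w.h.p.\ at most
\[
\sum l_i^{2}+\sum_{s\geq2}(c_k\alpha)^{s-1}K^{s-2}
\Bigl(\sum l_iw_i+c_k\alpha sKw_{\max}\Bigr)^{2}.
\]
This is $o_P(1)$ if $c_k\alpha K<1$. So w.h.p.\ every component of the multigraph
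has at most one cycle, and its edges can be assigned distinct endpoints. Each clause
not contained in $C_0$ then has its own component $C_i$, $i\geq1$, whose value we
choose to satisfy it.

Hence, w.h.p., the formula is unsatisfiable exactly when $C_0$ contains both a
positive and a negative clause. The numbers of such clauses converge to independent
Poisson variables with mean $\alpha(2y)^{k}/\rho$.
\end{proof}

\section{Discussion}

Theorem~\ref{upper} also bears on the other theme of \cite{istrate}, the order of
the transition. Random $(2+p)$-SAT is regular, with $r=3$ and $\rho=1-p$. Its window
is therefore at most $n^{2/3+o(1)}$ for every $p$, including the tricritical value.
The hypothesis under which \cite[Theorem 6]{istrate} asserts a first-order
transition is that of Theorem~\ref{upper}(2). Under it the window is at most
$n^{1/2+o(1)}$.

Two questions remain open here. We have not removed the factor $n^{o(1)}$ from the
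upper bound. We have also not determined the exponent of each individual problem
whose threshold reaches the density $1/\rho$.

In summary: {\bf among Boolean problems of arity $k\geq3$ in the sharp case of the
classification, the largest window exponent is exactly $1-1/k$. Random 2-SAT is
extremal up to arity three, and not beyond.}

\end{document}
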